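# Sharp thresholds for global stability of an epidemic model with temporary immunity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the delay differential equation
$$x'(t)=x(t)\Big(R_0-1-x(t)-\int_0^\tau x(t-s)\,ds\Big),$$
which is the SIRS epidemic model with immune period $\tau$. We prove that, for all sufficiently large $\tau$, the endemic equilibrium is globally asymptotically stable whenever it is not linearly unstable. Both Hopf thresholds are included. For every $\tau$, a periodic solution exists whenever the equilibrium is unstable. For an arbitrarily distributed immune period with mean $\tau$ and finite variance, all positive solutions converge if $R_0\ge 1+2(1+\tau)$, and the constant $2$ is optimal.

## 1. Introduction

For the Wright equation $z'(t)=r(1-e^{z(t-1)})$, the linearization decides global stability. Periodic solutions exist for $r>\pi/2$ [5], and zero attracts all solutions for $0<r\le\pi/2$. The latter statement goes back to a conjecture of Wright [14], and its computer-assisted proof was completed by van den Berg and Jaquette [1].

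In this paper we ask the same question for
$$x'(t)=x(t)\Big(R_0-1-x(t)-\int_0^\tau x(t-s)\,ds\Big),\qquad R_0>1. \tag{1.1}$$
This is the SIRS model of Hethcote, Stech and van den Driessche [4] (see the Appendix). Here $x$ is the force of infection, $R_0$ is the basic reproduction number, and $\tau$ is the immune period measured in mean infectious periods. The endemic equilibrium is
$$m=\frac{R_0-1}{1+\tau}.$$

It was found in [4] that this equilibrium can lose stability by Hopf bifurcation; see also [3, 12]. Sufficient conditions for global stability of such models are given in [11, 13], and the subject is surveyed in [9]. To our knowledge, global stability up to the Hopf thresholds has remained open.

Nakata [7] set out to find periodic solutions of $x'=rx\big(1-\alpha x-\int_0^1x(t-s)\,ds\big)$, which is (1.1) rescaled, with $\alpha=1/\tau$. He solved the limiting case $\alpha=0$ by the method of Kaplan and Yorke [6], obtaining an explicit solution of period two for $r>\pi^2/2$. See [8] for extensions. The symmetry behind this construction is lost when $\alpha>0$.

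To state our results, write $m=1+\cos\vartheta$ with $0<\vartheta<\pi$ when $0<m<2$, and put
$$\tau_c(m)=\frac{2\pi-\vartheta}{\sin\vartheta}.$$
The equilibrium is linearly unstable exactly when $m<2$ and $\tau>\tau_c(m)$. The function $\tau_c$ decreases from $\infty$ to a minimum $\tau_*\approx4.603$ and then increases to $\infty$. Hence for $\tau>\tau_*$ the unstable range is an interval $m_-(\tau)<m<m_+(\tau)$, and
$$m_-\sim\frac{\pi^2}{2\tau^2},\qquad 2-m_+\sim\frac{2\pi^2}{\tau^2}\qquad(\tau\to\infty).$$
By a *positive solution* we mean one with a bounded, continuous, nonnegative history and $x(0)>0$.

**Theorem 1.** *There is $\tau_0>\tau_*$ with the following property. For $\tau\ge\tau_0$, the equilibrium of (1.1) is stable and attracts all positive solutions if and only if $m\le m_-(\tau)$ or $m\ge m_+(\tau)$.*

The next result holds for a random immune period $\mathcal T\ge0$ with mean $\tau$. With $G(s)=\Pr(\mathcal T>s)$, the model is
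$$x'(t)=x(t)\Big(R_0-1-x(t)-\int_0^\infty G(s)x(t-s)\,ds\Big). \tag{1.2}$$

**Theorem 2.** *Let $\mathcal T$ have finite variance. If $m\ge2$, then every positive solution of (1.2) converges to $m$. The number $2$ cannot be replaced by a smaller one.*

The last result answers the existence question from which [7] started.

**Theorem 3.** *If $0<m<2$ and $\tau>\tau_c(m)$, then (1.1) has a nonconstant positive periodic solution with a period in $(\tau,2\tau)$.*

The main difficulty is the upper threshold $m_+$, which has no counterpart in the limiting equation of [7]. We treat it with an exact identity for the weight $\exp\big(\frac32\int(x-m)\big)$. At $m=2$ the exponent $\frac32$ cancels a cubic term and leaves a positive quartic one.

Section 2 contains a priori bounds and the local analysis. In Section 3 we derive the identity and prove Theorem 2. Sections 4 and 5 treat the two thresholds in Theorem 1. Theorem 3 is proved in Section 6.

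## 2. Preliminary

For a positive solution of (1.2), of which (1.1) is a special case, put
$$y=x-m,\qquad X=\frac xm,\qquad z=\ln X,\qquad v=z',$$
and let $\mathcal Kf(t)=f(t)+\int_0^\infty G(s)f(t-s)\,ds$. The equation reads $z'=-\mathcal Ky$. Since $\mathcal K1=1+\tau$, there is a unique function $U$ with
$$U'=y,\qquad z=-\mathcal KU .$$
It satisfies
$$\mathbb E\,U(t-\mathcal T)=U+y+v, \tag{2.1}$$
$$z+(1+\tau)U=\int_0^\infty G(s)\int_{t-s}^t y(\xi)\,d\xi\,ds. \tag{2.2}$$
We call a solution *complete* if it is defined on $\mathbb R$ and $z$ is bounded. The supremum norm on $\mathbb R$ is denoted by $\|\cdot\|$.

**Lemma 4.** *Let $\mathcal T$ have finite variance.*

*(i) For a positive solution and $t_n\to\infty$, a subsequence of $z(t_n+\cdot)$ converges locally uniformly to a complete solution. On a complete solution, $U$ is bounded.*

*(ii) Let $r=m\tau^2$. Every complete solution of (1.1) satisfies*
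$$\|z\|\le\tfrac r2e^{r/2}\min\{1,\|z\|\},\qquad v>-1,\qquad v'=x(t-\tau)-(1+v)x. \tag{2.3}$$
*In particular, $z=0$ if $r\le1$.*

*Proof.* (i) We have $x(t)\le\max\{x(0),R_0-1\}$ for $t\ge0$, and $\int_0^\infty sG(s)\,ds<\infty$. Thus the right side of (2.2) is bounded. Since $U'$ has the sign of $z$, it follows that $|U|$ decreases whenever it is large. Hence $U$, $z$ and $z'$ are bounded for $t\ge0$. The Arzelà–Ascoli theorem and dominated convergence give the first claim. The second follows from (2.2).

(ii) Since $y>-m$, the right side of (2.2) is at least $-r/2$. If $(1+\tau)U<-r/2$ at some time, then $U'$ stays above a positive constant at all earlier times, contradicting boundedness. So $(1+\tau)U\ge-r/2$ and $z=-\mathcal KU\le r/2$. The same argument gives $(1+\tau)\|U\|\le\tau^2\|y\|/2$. Therefore $\|z\|\le\frac r2\|e^z-1\|$, which yields the first inequality.

The formula for $v'$ follows by differentiation. It shows that $v'\ge\inf x>0$ wherever $v\le-1$. If $v\le-1$ at some time, then $v$ would be unbounded in the past. ∎

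The linear part of the next proposition is due to [4]. For center manifolds and the Hopf bifurcation theorem we refer to [2].

**Proposition 5.** *The equilibrium of (1.1) is locally asymptotically stable if $m\ge2$ or $\tau\le\tau_c(m)$, and is unstable otherwise. For $m<2$, a Hopf bifurcation occurs at each $\tau_n=(2\pi n-\vartheta)/\sin\vartheta$, $n\ge1$. For $\tau$ near $\tau_n$, small nonconstant periodic solutions exist only when $\tau>\tau_n$.*

*Proof.* The characteristic equation is
$$1+\lambda+\lambda^2/m=e^{-\lambda\tau},\qquad\lambda\ne0 .$$
For small $\tau$ all roots have negative real part. A root $i\omega$ with $\omega>0$ requires $\omega^2=m(2-m)$. Thus $m<2$, $\omega=\sin\vartheta$ and $e^{-i\omega\tau}=E:=e^{i\vartheta}$, so that $\tau=\tau_n$. This root is simple and $\operatorname{Re}(d\lambda/d\tau)^{-1}=(2-m)/m>0$. Hence all crossings are from left to right.

To find the direction of bifurcation, put $\kappa=\cot(\vartheta/2)$, so that $i\kappa(1-E)=1+E$. Insert
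$$z=\epsilon\cos\omega t+\epsilon^2\big(z_0+\operatorname{Re}(z_2e^{2i\omega t})\big)+O(\epsilon^3)$$
into $z''+y'+y=y(t-\tau)$, where $\epsilon$ is the exact amplitude of the first harmonic. Since $y$ has mean zero, $z_0=-\frac14$. The second harmonic gives $z_2=\frac12(1+E)(z_2+\frac14)$, that is, $z_2=i\kappa/4$.

The first harmonic of $e^z-1$ is $\epsilon+\epsilon^3(z_0+\frac{z_2}2+\frac18)$ to third order. Therefore
$$1+i\omega-\frac{\omega^2}m\Big(1+\frac{\epsilon^2}8(1-i\kappa)\Big)=e^{-i\omega\tau}+o(\epsilon^2).$$
To order $\epsilon^2$, the increments of $\omega$ and $\omega\tau$ are $-\kappa\epsilon^2/8$ and $\kappa\epsilon^2/8$. It follows that
$$\tau=\tau_n+\frac{1+\tau_n}{8(2-m)}\,\epsilon^2+o(\epsilon^2).$$
So the first Lyapunov coefficient is negative. This proves the last claim, and also asymptotic stability at $\tau=\tau_1=\tau_c$. ∎

## 3. A Lyapunov functional

Let $\mathsf E(s)=e^s-1-s\ge0$. For $\beta>0$ put
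$$k=e^{3\beta z/2},\qquad h=1+\frac{k-1}\beta,\qquad q=e^{3(y+v)/4}.$$
Then $h'=\frac32kv$, and hence
$$\big(e^{3U/2}h\big)'=e^{3U/2}(q^2-1-D),\qquad D:=q^2-1-\tfrac32(yh+kv). \tag{3.1}$$
Expanding $\mathsf E$ shows that
$$D=k\,\mathsf E\big(\tfrac32(y+v-\beta z)\big)+L,\qquad L=k-1-k\ln k+\tfrac32\big(1-\tfrac1\beta\big)y(k-1). \tag{3.2}$$
For $\beta=m=2$ we have $k=X^3$, and $L$ becomes
$$L_2(X)=\tfrac12(3X-1)(X^3-1)-3X^3\ln X .$$
The key computation is
$$\frac d{dX}\,\frac{L_2(X)}{X^3}=\frac{3(X-1)^3(X+1)}{2X^4}.$$
It gives
$$L_2(X)>0\quad(X\ne1),\qquad L_2(X)=\tfrac34(X-1)^4+O(|X-1|^5). \tag{3.3}$$

*Proof of Theorem 2.* By Lemma 4 it suffices to show that every complete solution has $z=0$. Take $\beta=2$. For $m\ge2$,
$$L=L_2(X)+\tfrac34(m-2)(X-1)(X^3-1)\ge L_2(X).$$
Consider the bounded function
$$V=e^{3U/2}h+\int_0^\infty G(s)e^{3U(t-s)/2}\,ds .$$
The derivative of the integral is $e^{3U/2}-\mathbb E\,e^{3U(t-\mathcal T)/2}$. By Jensen's inequality and (2.1), this is at most $e^{3U/2}(1-q^2)$. Thus
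$$V'\le-e^{3U/2}D\le-e^{3U/2}L_2(X).$$
So $L_2(X)$ is integrable on $\mathbb R$. As $z'$ is bounded, $z\to0$ for $t\to\pm\infty$. Then $U\to0$ by (2.2), and $V$ has the same limit at both ends. Hence $V$ is constant and $z=0$.

For any $m<2$, the equilibrium is unstable when the immune period is a constant greater than $\tau_c(m)$. This proves optimality. ∎

## 4. The upper threshold

**Proposition 6.** *If $\tau$ is sufficiently large and $m_+(\tau)\le m<2$, then every positive solution of (1.1) converges to $m$.*

We average (3.1) in time. The quadratic part of the resulting identity is estimated by a Wirtinger-type inequality, and its quartic part is positive by (3.3). The cubic terms nearly cancel over each oscillation. No smallness of the solution is assumed.

### 4.1. Averages and a test function

Fix a positive solution. The complete solutions obtained from it in Lemma 4 form a compact shift-invariant set. Choose an invariant probability measure on this set, and write $\langle\cdot\rangle$ for the expectation. Averages are invariant under time shifts, and time derivatives have average zero.

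We shall prove that $y=0$ almost surely. The equilibrium is then a limit point of the solution, and Proposition 5 gives convergence.

Put
$$\phi=e^{3U/4},\qquad [f]=\langle\phi^2f\rangle,\qquad n=y-mz .$$
By (2.1), $\phi(t-\tau)=q\phi(t)$. Therefore
$$[q^2-1]=0,\qquad [f'+\tfrac32yf]=0 \tag{4.1}$$
for every smooth function $f$ of $(y,v)$, where $f'$ is the time derivative. We take $\beta=m$ in Section 3 and set $F=\frac{8m^2}9D$. Then (3.1) gives
$$[F]=0. \tag{4.2}$$

Let $\omega=\sqrt{m_+(2-m_+)}$ be the frequency at the upper Hopf point. We have
$$\sin\omega\tau=-\omega,\qquad m(2-m)\le\omega^2,\qquad \omega\tau\to2\pi\quad(\tau\to\infty).$$

We use two small parameters. First $\rho$ is chosen small, then $\sigma$ small depending on $\rho$, and then $\tau$ large depending on both. All statements in this section are understood in this order. The letters $c,C$ denote positive absolute constants, and subscripts indicate dependence on $\rho$ or $\sigma$. No constant of this kind depends on $\tau$, $m$ or the solution.

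Errors are measured by
$$g=q^2\min\{1,\,y^4+v^4\}.$$
Since $y>-2$ and $v>-1$, we have $q\ge c$, and every polynomial in $(y,v)$ is $O(q)$. A function that is $O(q^2)$ and vanishes to fourth order at $(y,v)=(0,0)$ is $O(g)$. In particular $y^4\le Cg$.

Define
$$\ell(y)=(1+y^2/\sigma^2)^{-1/40},\qquad\theta(y)=y\ell(y),\qquad\chi=\phi\,\theta(y).$$
Writing $\theta_y=d\theta/dy$, we have
$$\tfrac{19}{20}\ell\le\theta_y\le\ell\le1,\qquad|y-\theta|\le y^2/\sigma,\qquad y^2-\theta^2\le y^4/\sigma^2 .$$
Since $y'=xv$, we can write $\chi'=\phi(B+b)$, where
$$A=x(v+n),\qquad B=\theta_yA,\qquad b=\tfrac34y\theta-\theta_y\,xn .$$
Here $0\le xn\le y^2$, and $xn=\frac12y^2+O(y^3)$ near zero. Thus $|b|\le C\ell y^2$.

Applying (4.1) to $f=2\int_0^yb\,\theta_y$ gives
$$\langle\chi'^2\rangle=[B^2+Q],\qquad Q(y)=b^2+2b\,\theta_y\,xn-3y\int_0^yb\,\theta_y . \tag{4.3}$$
The function $Q$ satisfies
$$|Q|\le C\ell^2y^4\ \text{ everywhere},\qquad Q\le\tfrac18y^4\ \text{ for }|y|\le\rho . \tag{4.4}$$
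The first bound follows from $\ell(s)\le\ell(y)|y/s|^{1/20}$ for $0<|s|\le|y|$. For the second, note that $b/(\ell y^2)$ lies in $[\frac14,\frac{11}{40}]$ up to an error $O(\rho)$, and that $\ell$ decreases in $|y|$. Hence
$$Q\le\Big(\frac{121}{1600}+\frac{11}{40}-\frac{19}{80}+O(\rho)\Big)\ell^2y^4=\Big(\frac{181}{1600}+O(\rho)\Big)\ell^2y^4 .$$

Finally, let $\nu$ be the spectral measure of the stationary process $\chi$, so that $\langle\chi(t+s)\chi(t)\rangle=\int e^{i\Omega s}d\nu(\Omega)$. Put
$$\mathcal R=\int(|\Omega|-\omega)^2\,d\nu(\Omega).$$
A bar denotes truncation: $\bar s=\max\{-\rho,\min\{s,\rho\}\}$.

### 4.2. Cancellation of the cubic terms

**Lemma 7.** *Let*
$$\mathcal C=\big|[\bar yB^2]\big|+\big|[\bar BB^2]\big|+\omega^2\big|[\bar y^3]\big|+[(\bar y^2+\bar B^2)B^2].$$
*Then $\mathcal C\le C\rho\,(\mathcal R+[y^4])$.*

*Proof.* Let $T=2\pi/\omega$, and let $M$ denote the mean over $J=[t,t+T]$. On $J$ write $\chi=\chi_0+\chi_1$, where $\chi_0$ is the $L^2(J)$ projection onto the span of $\cos\omega s$ and $\sin\omega s$. Put
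$$\epsilon^4=M(\phi^2y^4),\qquad\mathcal E=M(\chi_1'^2+\omega^2\chi_1^2)+\epsilon^4 .$$
The map $\chi\mapsto\chi_1$ annihilates $e^{\pm i\omega s}$ and is bounded by an absolute constant in the norm $\big(M(|f'|^2+\omega^2|f|^2)\big)^{1/2}$. On $[0,T]$, this norm of $e^{i\Omega s}-e^{\pm i\omega s}$ is at most $C|\Omega\mp\omega|$. The spectral representation therefore gives
$$\langle\mathcal E\rangle\le C\mathcal R+[y^4].$$

Let $f$ be one of $\bar yB^2$, $\bar BB^2$, $\omega^2\bar y^3$ and $(\bar y^2+\bar B^2)B^2$. Since $[f]=\langle M(\phi^2f)\rangle$, it suffices to prove
$$|M(\phi^2f)|\le C\rho\,\mathcal E . \tag{4.5}$$
Both sides are homogeneous of degree two in $\phi$, so we normalize $\max_J\phi=1$. From $|\chi|\le\phi|y|$, $(\sqrt\phi)'=\frac38\sqrt\phi\,y$ and Hölder's inequality, we obtain on $J$
$$|\chi_0|\le C\epsilon,\qquad|\chi_0'|\le C\omega\epsilon,\qquad 0\le 1-\phi\le5\epsilon/\omega . \tag{4.6}$$

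*Case $\epsilon\ge\omega/10$.* Since $\phi B=\chi'-\phi b$,
$$M(\phi^2B^2)+\omega^2M(\phi^2y^2)\le C(\mathcal E+\omega^2\epsilon^2)\le C\mathcal E .$$
As $|f|\le C\rho(B^2+\omega^2y^2)$, (4.5) follows.

*Case $\epsilon<\omega/10$.* Now $\phi\ge\frac12$ and $|\chi_0|,|\chi_0'|\le\rho$. Put $\eta=|B-\chi_0'|+\omega|y-\chi_0|$. We have
$$B-\chi_0'=\frac{\chi_1'}\phi+\Big(\frac1\phi-1\Big)\chi_0'-b,\qquad y-\chi_0=\frac{\chi_1}\phi+\Big(\frac1\phi-1\Big)\chi_0+y-\theta .$$
With (4.6) and $\omega\le\sigma$, this gives $M(\eta^2)\le C\mathcal E$. Truncation is 1-Lipschitz, so
$$\begin{aligned}
|\bar yB^2-\chi_0\chi_0'^2|&\le\rho\eta^2+C\omega\epsilon(|y|+\epsilon)\eta,\\
|\bar BB^2-\chi_0'^3|&\le3\rho\eta^2+C\omega^2\epsilon^2\eta,\\
\omega^2|\bar y^3-\chi_0^3|&\le C\omega(y^2+\epsilon^2)\eta,\\
(\bar y^2+\bar B^2)B^2&\le8\rho^2\eta^2+C\omega^2\epsilon^2(y^2+\epsilon^2).
\end{aligned}$$
Each right side has mean at most $C(\rho+\omega)\mathcal E$.

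If $p$ is one of $\chi_0\chi_0'^2$, $\chi_0'^3$, $\omega^2\chi_0^3$, then $Mp=0$. Hence (4.6) gives
$$|M(\phi^2p)|=|M((\phi^2-1)p)|\le C\omega\epsilon^4 .$$
Since $\omega\le\rho$, (4.5) follows. ∎

### 4.3. The quadratic terms

**Lemma 8.** $\ \langle\chi'^2-\omega^2\chi^2\rangle\ge\frac12\mathcal R-C\mathcal C-C_{\rho,\sigma}\tau^{-2}[g]$.

*Proof.* The symmetric part $\mathcal K_0$ of $\mathcal K$ and the operator $\frac d{dt}+m\mathcal K$ have the symbols
$$j(\Omega)=1+\frac{\sin\Omega\tau}\Omega,\qquad\Delta(\Omega)=i\Omega+m+m\,\frac{1-e^{-i\Omega\tau}}{i\Omega}.$$
Note that $j(\omega)=0$ and $\operatorname{Re}\Delta=mj$. Let $\mu=2\omega/j'(\omega)$. Then $\tau^3\mu\to8\pi^2$. We claim that
$$\Omega^2-\omega^2\ge\tfrac12(|\Omega|-\omega)^2+\mu j(\Omega)-C\tau^{-4}|\Delta(\Omega)|^2. \tag{4.7}$$

Put $s=|\Omega|\tau$ and $s_0=\omega\tau$, so that $j/\tau=\frac{\sin s}s-\frac{\sin s_0}{s_0}$. Then (4.7) follows from
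$$2s_0(s-s_0)-\tau^3\mu\Big(\frac{\sin s}s-\frac{\sin s_0}{s_0}\Big)\ge-C\,|\Delta/\tau|^2 .$$
For $s\ge3\pi$ the left side is at least $4\pi^2-8\pi/3-o(1)>0$. For $0\le s\le3\pi$ it is $O((s-s_0)^2)$, by the choice of $\mu$.

On that interval we also have $|\Delta/\tau|\ge c|s-s_0|$. Near $s=2\pi$ this follows from the real part. Elsewhere it holds because $|\Delta/\tau|$ converges uniformly to $2|1-e^{-is}|/s$, whose only zero in $[0,3\pi]$ is $2\pi$. This proves (4.7).

Integrating against $\nu$, we obtain
$$\langle\chi'^2-\omega^2\chi^2\rangle\ge\tfrac12\mathcal R+\mu\langle\chi\mathcal K\chi\rangle-C\tau^{-4}\langle(\chi'+m\mathcal K\chi)^2\rangle. \tag{4.8}$$
To estimate the last two terms, let $\xi=\phi y=\frac43\phi'$ and $d=\chi-\xi$. Then $\langle d^2\rangle\le C_\sigma[g]$ and
$$\mathcal K\xi=-\phi u,\qquad u=\tfrac43(q-1)-y=v+\tfrac43\mathsf E\big(\tfrac34(y+v)\big).$$
Hence $\chi'+m\mathcal K\chi=\phi(B+b-mu)+m\mathcal Kd$. The function $B+b-mu$ is $O(q)$ and vanishes to second order at the origin. Since $\mathcal K$ has norm at most $1+\tau$ in mean square,
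$$\langle(\chi'+m\mathcal K\chi)^2\rangle\le C_\sigma\tau^2[g]. \tag{4.9}$$

Next,
$$\langle\chi\mathcal K\chi\rangle=\langle\xi\mathcal K\xi\rangle+2\langle d\,\mathcal K_0\chi\rangle-\langle d\,\mathcal K_0d\rangle .$$
By $m|j|\le|\Delta|$ and (4.9), the last two terms are bounded in absolute value by $C_\sigma\tau[g]$. The first term is $-[yu]$.

Taking $f=y^3$ and $f=y^2$ in (4.1) gives $[y^2v]=O([g])$ and $[yv]=-\frac3{4m}[y^3]+O([g])$. Expanding $u$ to second order, we find
$$[yu]=\Big(\frac38-\frac3{4m}\Big)[y^3]+\frac38[yv^2]+O([g]).$$
Moreover $|y^3-\bar y^3|+|m^2yv^2-\bar yB^2|\le C_{\rho,\sigma}\,g$. As $0<\mu\le C\omega^3$, we conclude that
$$\mu|\langle\chi\mathcal K\chi\rangle|\le C\mathcal C+C_{\rho,\sigma}\tau^{-2}[g].$$
Inserting this and (4.9) into (4.8) proves the lemma. ∎

### 4.4. A pointwise inequality

Let $N=\{|y|\le\sqrt\sigma,\ v\le-\rho/3\}$.

**Lemma 9.** *There are numbers $a_1,a_2,a_3$, depending only on $m,\tau$ and bounded by $C$, such that for all $x>0$ and $v>-1$,*
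$$\begin{aligned}F\ge{}&B^2+Q-\omega^2\theta^2+(a_1\bar y+a_2\bar B)B^2+a_3\omega^2\bar y^3\\&-C(\bar y^2+\bar B^2)B^2+cy^4+c_\rho g-C\,\mathbf 1_N .\end{aligned}$$

*Proof.* *The region $|y|\ge\rho$.* By (3.1), $F/q^2$ extends continuously to $X\ge0$, $v\ge-1$. It tends to $8m^2/9$ at infinity, uniformly for $m$ near $2$. Thus it converges uniformly in $(X,v)$ as $m\to2$.

For $m=2$, (3.2) and (3.3) show that $F\ge c(v^2+y^4)$ near $(y,v)=(0,0)$ and that $F>0$ elsewhere. This includes $X=0$, where $D=q^2+\frac12$. Hence $F\ge cg$ for $m=2$. Consequently $F\ge cg$ in $|y|\ge\rho$ for large $\tau$, with a smaller absolute constant $c$.

In this region $g\ge\rho^4q^2$, whereas the terms containing $B$, $Q$ or $\omega$ are bounded by $C(\ell(\rho)^2+\omega^2)q^2$. Since $\ell(\rho)\to0$ as $\sigma\to0$, the inequality holds there.

*The region $|y|\le\rho$.* The Taylor expansion of $\frac{8m^2}9L$ in $y$ starts with $-m(2-m)y^2$. At $m=2$ it is $\frac16y^4+O(y^5)$, by (3.3). Its cubic coefficient is therefore $O(2-m)$, and we write it as $a_3\omega^2$. Using (4.4) and $y^2-\theta^2\le y^4/\sigma^2$, we get
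$$\frac{8m^2}9L\ge-\omega^2y^2+a_3\omega^2y^3+\frac{y^4}7\ge Q-\omega^2\theta^2+a_3\omega^2y^3+\frac{y^4}{60}. \tag{4.10}$$

By (3.2), the remaining part of $F$ is $A^2\Gamma(y,A)$, where
$$\Gamma(y,s)=\frac{8m^2k}{9s^2}\,\mathsf E\Big(\frac{3s}{2x}\Big).$$
The function $\Gamma$ is smooth, positive and increasing in $s$. It tends to $\infty$ as $s\to\infty$, and $\Gamma(0,0)=1$. Let $a_1,a_2$ be its partial derivatives at the origin.

In the present region $A\ge-3$ and $g\le C\big(y^4+q^2\min\{1,A^4\}\big)$. In view of (4.10), it remains to show that
$$A^2\Gamma(y,A)\ge B^2\big(1+a_1y+a_2\bar B-C(y^2+\bar B^2)\big)+c_\rho q^2\min\{1,A^4\}-C\mathbf 1_N. \tag{4.11}$$
Since $ke^{3A/(2x)}=q^2$, the left side is at least $cq^2\min\{1,A^2\}$. The first term on the right is at most $2B^2$. So (4.11) holds if $A^2\Gamma(y,A)\ge4B^2$.

Otherwise $\Gamma(y,A)<4\theta_y^2$. This forces $|A|\le C$, $q\le C$ and $\theta_y\ge c$. In particular $|B|\ge c|A|$ and $|y|\le\sqrt\sigma$.

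If $B<-\rho$, then $v\le A/x\le-\rho/3$. The point lies in $N$, and (4.11) holds because all its terms are bounded.

If $B\ge-\rho$, we use that $B$ lies between $0$ and $A$ to obtain
$$A^2\Gamma(y,A)\ge B^2\Gamma(y,B)\ge B^2\Gamma(y,\bar B).$$
Taylor's formula bounds this below by the first term on the right of (4.11). Increasing $C$ by one leaves the surplus $\bar B^2B^2\ge c\rho^2A^4$, which proves (4.11). ∎

The set $N$ is negligible, because solutions cross it quickly.

**Lemma 10.** $\ [\mathbf 1_N]\le C_\rho\sqrt\sigma\,[g]$.

*Proof.* Choose smooth nondecreasing functions $\Theta(y)$ and $H(v)$ as follows. We require $0\le\Theta\le3\sqrt\sigma$, and $\Theta_y=1$ for $|y|\le\sqrt\sigma$. The function $H$ depends only on $\rho$, equals $-1$ for $v\le-\rho/3$, and vanishes for $v\ge-\rho/6$. By (4.1),
$$[\Theta_y\,xvH]=-\big[\Theta H_v\,v'+\tfrac32y\Theta H\big].$$
The integrand on the left is at least $\frac\rho3\mathbf 1_N$. By (2.3), $v'\ge-x$ wherever $v\le0$. Hence the right side is at most
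$$C_\rho\sqrt\sigma\,\big[(1+|y|)\mathbf 1_{\{v\le-\rho/6\}}\big]\le C_\rho\sqrt\sigma\,[g].\qquad∎$$

*Proof of Proposition 6.* Average the inequality of Lemma 9. By (4.2), (4.3) and Lemmas 7, 8 and 10,
$$0\ge\Big(\frac12-C\rho\Big)\mathcal R+(c-C\rho)[y^4]+\big(c_\rho-C_\rho\sqrt\sigma-C_{\rho,\sigma}\tau^{-2}\big)[g].$$
Choosing $\rho$, then $\sigma$, then $\tau$ makes all three coefficients positive. Thus $[y^4]=0$, as required. ∎

## 5. The lower threshold

Measure time in units of $\tau$, and put $\alpha=1/\tau$ and $r=m\tau^2$. Then (1.1) becomes
$$z'(t)=-r\alpha\big(e^{z(t)}-1\big)-r\int_0^1\big(e^{z(t-s)}-1\big)\,ds. \tag{5.1}$$
For $\alpha=0$ this is the equation of [7]; see also [10]. We need the following auxiliary fact about it, for which we claim no novelty. The reduction to a Duffing equation in the proof is that of [7].

**Lemma 11.** *If $\alpha=0$ and $0<r\le\pi^2/2$, then the only solution of (5.1) that is bounded on $\mathbb R$ is zero.*

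*Proof.* Put $w=re^z$ and $v=z'$, and let the subscript $1$ denote evaluation at $t-1$. Then $w'=wv$ and $v'=w_1-w$. Differentiation gives
$$V:=2(w+w_1)v+\frac{v^3}3-\int_{t-1}^t(wv^2-2w^2)\,ds,\qquad V'=w_1(v+v_1)^2\ge0 .$$

Suppose first that $V$ is constant. Then $v_1=-v$, so $z$ has period two and $w+w_1+v^2/2$ is constant. Also $v''=-(w+w_1)v$. Let $\langle\cdot\rangle$ be the mean over a period. We have $\langle w\rangle=r$, and Wirtinger's inequality gives
$$\pi^2\langle v^2\rangle\le\langle v'^2\rangle=\langle(w+w_1)v^2\rangle=2r\langle v^2\rangle-\tfrac12\big(\langle v^4\rangle-\langle v^2\rangle^2\big).$$
Hence $v^2$ is constant. As $v_1=-v$, we get $v=0$, and so $z=0$.

For an arbitrary bounded solution, $V$ is constant on each of its two limit sets. Both sets are therefore $\{0\}$. Thus $V$ has equal limits at $\pm\infty$ and is constant. ∎

**Proposition 12.** *If $\tau$ is sufficiently large and $m\le m_-(\tau)$, then every positive solution of (1.1) converges to $m$.*

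*Proof.* Otherwise Lemma 4 gives nonzero complete solutions $z_i$ of (5.1), with parameters $\alpha_i\to0$ and $r_i$ satisfying $m\le m_-(\tau)$. By the same lemma $r_i>1$, and we may assume that $r_i\to r\in[1,\pi^2/2]$.

By (2.3), the $z_i$ and their derivatives are uniformly bounded. Translate them so that $|z_i(0)|\ge\|z_i\|/2$. Every locally uniform limit vanishes by Lemma 11. Hence $\|z_i\|\to0$.

If $r<\pi^2/2$, then zero is exponentially stable for the limiting equation [7, Proposition 2]. It is therefore exponentially stable on a fixed neighborhood for all nearby parameters, a contradiction.

Let $r=\pi^2/2$. The limiting equation has the simple roots $\pm i\pi$, which cross transversally, and all its other roots have negative real part. By [7, Section 4], its bifurcating solutions have amplitude asymptotic to $2k$ and satisfy
$$r=2K(k)\big(2E(k)-(1-k^2)K(k)\big)=\frac{\pi^2}2\Big(1+\frac{k^2}2+O(k^4)\Big).$$
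Here $k$ is the modulus and $K,E$ are the complete elliptic integrals. So the first Lyapunov coefficient is negative.

For large $i$, the solution $z_i$ lies on the two-dimensional parameter-dependent center manifold. The radial part of the normal form there is
$$\varrho'=\gamma_i\varrho+l_i\varrho^3+O(\varrho^4),$$
with a uniform remainder and $\limsup l_i<0$. Since $m\le m_-(\tau)$, we have $\gamma_i\le0$. Thus $\varrho'<0$ in a fixed punctured neighborhood of zero. No nonzero solution can stay in a smaller neighborhood for all negative times, a contradiction. ∎

*Proof of Theorem 1.* For large $\tau$, global attractivity follows from Proposition 12 when $m\le m_-$, from Proposition 6 when $m_+\le m<2$, and from Theorem 2 when $m\ge2$. Proposition 5 gives stability in these ranges and instability for $m_-<m<m_+$. ∎

## 6. Periodic solutions

We use the global Hopf bifurcation theorem [15, Theorem 3.3] in the following form. Consider a smooth retarded equation with a real parameter $a$ and a right side that is bounded on bounded sets. Assume that zero is its only equilibrium and that $\lambda=0$ is never a characteristic root.

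Call $(0,a,p)$ a *center* if some positive integer multiple of $2\pi i/p$ is a root, and assume that the centers are isolated. The *crossing number* of a center counts, with sign, the roots that cross the imaginary axis at $2\pi i/p$ itself. Let $\Sigma$ be the closure of the set of triples $(z,a,p)$ in which $z$ is a nonconstant $p$-periodic solution.

Then a center with nonzero crossing number belongs to $\Sigma$. Its connected component is either unbounded or contains finitely many centers, whose crossing numbers sum to zero.

*Proof of Theorem 3.* First, (1.1) has no nonconstant positive solution of period $2\tau$, and hence none of period $\tau$. Indeed, for such a solution $yv=(y-mz)'$ has mean zero. In terms of the Fourier coefficients of $y$, this says
$$0=\frac1{2\tau}\int_0^{2\tau}y\,\mathcal Ky\,dt=\sum_{l\in\mathbb Z} j(\pi l/\tau)\,|\hat y_l|^2 .$$
Since $j(\pi l/\tau)\ge1$, we get $y=0$. There is no center with either period, because a root $i\Omega$ requires $j(\Omega)=0$.

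Fix $m<2$ and apply the theorem to (5.1) with $a=\ln\tau$. Let $\Sigma_1$ be the component of the center at $\tau=\tau_c$ with rescaled period $p=2\pi/(2\pi-\vartheta)$. By the preceding paragraph, $1<p<2$ on $\Sigma_1$. By the proof of Proposition 5, this is the only center with $1<p<2$ and nonzero crossing number. Hence $\Sigma_1$ is unbounded.

Lemma 4 shows that $m\tau^2\ge1$ on $\Sigma_1$, and that $\|z\|$ is bounded when $\tau$ is bounded. Therefore $\Sigma_1$ meets every level $\tau>\tau_c$.

This gives a nonconstant periodic solution unless $\Sigma_1$ meets the level only at centers, which requires $\tau=\tau_n$ with $n\ge2$. By Proposition 5, such centers are not limits of points of $\Sigma$ with $\tau<\tau_n$. The set $\Sigma_1\cap\{\tau<\tau_n\}$ would then be a nonempty proper subset of $\Sigma_1$ that is both open and closed. This contradicts connectedness. ∎

## 7. Discussion

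For long immune periods, Theorems 1 and 3 give an exact alternative. Put $R_\pm=1+(1+\tau)m_\pm$, so that
$$R_-=1+\frac{\pi^2}{2\tau}+O(\tau^{-2}),\qquad R_+=2\tau+3-\frac{2\pi^2}\tau+O(\tau^{-2}).$$
If $R_-<R_0<R_+$, the model has periodic outbreaks. For every other $R_0>1$, all positive solutions settle at the endemic equilibrium, however large the initial outbreak.

We have not proved Theorem 1 for every $\tau$, and the compactness argument of Section 5 gives no value for $\tau_0$. For $\tau<\tau_*$ the classical positive-kernel argument gives global stability for all $R_0>1$: then $j>0$, and $\langle y\mathcal Ky\rangle=0$ forces $y=0$. Thus only the bounded range $\tau_*\le\tau<\tau_0$ is left undecided here. The Hopf bifurcation is supercritical along the whole critical curve by Proposition 5, and we conjecture that local stability implies global stability in this range too. Uniqueness of the periodic solution in Theorem 3, and its stability away from the thresholds, are also left open.

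## Appendix

The SIRS model with transmission rate $\tilde\beta$, recovery rate $\gamma$ and immune period $\tilde\tau$ is
$$S'=-\tilde\beta SI+\gamma I(t-\tilde\tau),\qquad I'=\tilde\beta SI-\gamma I,\qquad R=\gamma\int_0^{\tilde\tau}I(t-s)\,ds,$$
with $S+I+R=1$. Put $R_0=\tilde\beta/\gamma$, $\tau=\gamma\tilde\tau$ and $x(t)=R_0I(t/\gamma)$. Eliminating $S$ gives (1.1). If the immune period is random, the integral defining $R$ is weighted by its survival function, and one obtains (1.2). In the notation of Section 2, $R_0S=1+v$. By (2.3), the periodic solutions of Theorem 3 therefore have $S,I,R>0$.
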